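\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Comment on the ordering of the $t\to\infty$ and $N\to\infty$ limits
for nonintegrable interactions: a proof that they do not commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limits $t\to\infty$ and $N\to\infty$ do not commute for
isolated planar rotators coupled as $r^{-\tau}$, in every dimension $d$ and
in the whole range $0\le\tau/d\le1$, as conjectured by Tsallis. No
thermostat, noise or ergodic hypothesis is used. Commutation fails for
generic small time-reversal-symmetric perturbations of every smooth, even,
stable momentum distribution, and we compute the leading discrepancy. The
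state reached when $N\to\infty$ is taken first is skewed, so it is neither a
Maxwellian nor a $q$-Gaussian. Under a simple stability condition we bound
its lifetime from both sides. The lower bound is a power of $N$ for all
$\tau<d$.
\end{abstract}

\maketitle

In a Comment \cite{tsallis} on work of Vollmayr-Lee and Luijten \cite{VLL},
Tsallis argued that a classical system with interactions decaying as
$r^{-\tau}$, $0\le\tau/d\le1$, can have two different stationary
distributions, according to whether $t\to\infty$ or $N\to\infty$ is taken
first. His evidence was numerical, and his main example was an isolated
lattice of planar rotators. He also expected the state selected by the second
ordering to last for a time that diverges with $N$, and he proposed
$q$-statistics as a candidate for describing it.

Much is now known about the ordering in which $N\to\infty$ comes first. It is
governed by the Vlasov equation \cite{BH,lattice}, and the observed plateaux
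are interpreted as its stable stationary solutions \cite{yamaguchi}. Their
small smooth perturbations undergo Landau damping \cite{MV,FR}. For $\tau=0$,
Caglioti and Rousset proved persistence of stable states for times of order
$N^{1/8}$ \cite{CR}. For $\tau>0$, lifetimes have been studied numerically
\cite{numerics}. However, a lower bound on a lifetime leaves open that the
state lasts forever, in which case the limits would commute. The limit
$t\to\infty$ at {\it fixed} $N$ can be computed in solvable spin models
\cite{kastner}. For rotators it is usually handled by assuming ergodicity,
which is unproved. To our knowledge, noncommutation has not been proved for
isolated rotators at any $\tau$.

Our purpose is to give such a proof. The idea is that a finite system has the
same time averages in its past and in its future, whether or not it is
ergodic, whereas an infinite system need not. Vlasov solutions with different
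past and future limits were found by Mouhot and Villani, at third order in
the perturbation and for suitable weak interactions (Sec.~14 of \cite{MV}).
We compute this effect for the rotators at full coupling, about an arbitrary
even stable profile, and show that it forces noncommutation.

Consider $N=L^d$ rotators on a periodic lattice \cite{model}, with
\begin{equation}
H=\sum_i\frac{p_i^2}{2}+\frac12\sum_{i,j}J_{ij}[1-\cos(\theta_i-\theta_j)],
\qquad J_{ij}=\frac{r_{ij}^{-\tau}}{\tilde N},\qquad
\tilde N=\sum_{j\ne i}r_{ij}^{-\tau}.
\end{equation}
Here $r_{ij}$ is the periodic distance and $J_{ii}=0$. The model with
$N$-independent couplings is recovered by multiplying momenta, and dividing
time, by $\tilde N^{1/2}$. Since $\tau\le d$,
\[
\sigma_N^2\equiv\sum_jJ_{ij}^2\le1/\tilde N\to0 .
\]
The initial pairs $(\theta_i,p_i)$ are independent, with a density $f_0$ that
does not depend on $N$. There is no other randomness. We write
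$f_0^R(\theta,p)=f_0(\theta,-p)$ and call $f_0$ {\it reversible} if
$f_0^R=f_0$.

An {\it observable} is a real function $\phi(p)=\int e^{i\xi p}\nu(d\xi)$
with $\int\jb{\xi}^3|\nu|(d\xi)<\infty$, where $\jb{\xi}=1+|\xi|$. Sines,
cosines and Schwartz functions qualify. We study
\begin{equation}
A(\phi;N;t)=\frac1t\int_0^t\E\,\frac1N\sum_i\phi(p_i(s))\,ds .
\end{equation}
The time average leaves unchanged any limit that exists without it.

A {\it profile} is a smooth even probability density $g(p)$ with finite
variance and with all derivatives integrable. Put
$\hat g(t)=\int e^{ipt}g\,dp$ and $k(t)=t\hat g(t)/2$. The profile is
{\it stable} if it satisfies the Penrose condition
\begin{equation}\label{penrose}
1-\int_0^\infty k(t)e^{-zt}dt\ne0\qquad(\Re z\ge0).
\end{equation}
A sufficient condition is $\int_0^\infty|k|<1$. It holds for all Maxwellians
above the critical energy $3/4$, and for any sufficiently dilated profile.
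Stable profiles, such as smoothed waterbags, also exist below the critical
energy \cite{yamaguchi}.

Let $\|\cdot\|_n$ be the sum of the $L^1$ norms of all derivatives of order
at most $n$. Let $X$ be the Banach space of real functions $u(\theta,p)$ with
$\int u\,d\theta=0$ and $\|u\|_9+\sup|u|/g<\infty$, and let $X_R$ be its
reversible subspace. For $u\in X$ and small $\eps>0$,
\begin{equation}\label{data}
f_0=g/2\pi+\eps u
\end{equation}
is a probability density whose momentum marginal is exactly $g$.

\medskip
{\it Theorem.} Let $0\le\tau/d\le1$ and let $g$ be a stable profile.

(i) {\it Noncommutation is generic.} Let $\phi$ be an observable with
$\phi'''\ne0$ at some point where $g>0$. If $\phi$ is odd, then for $u$ in an
open dense subset of $X_R$ and all sufficiently small $\eps$, both iterated
limits exist and
\begin{align}
\lim_{N\to\infty}\lim_{t\to\infty}A(\phi;N;t)&=0,\label{first}\\
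\lim_{t\to\infty}\lim_{N\to\infty}A(\phi;N;t)&=
\tfrac12\eps^3\mathcal C_\phi(u)+O(\eps^4)\ne0,\label{second}
\end{align}
with $\mathcal C_\phi$ given by Eq.~(\ref{cubic}). If $\phi$ is even, then
for $u$ in an open dense subset of $X$ and all sufficiently small $\eps$,
commutation fails for at least one of $f_0$ and $f_0^R$.

(ii) {\it It occurs for elementary data.} For $\phi=\sin\xi p$ with a
suitable $\xi>0$, the two iterated limits exist and differ in both of the
following cases:
\begin{itemize}
\item[(a)] $f_0=g(p)[1+\eps(\cos\theta+\sin2\theta)]/2\pi$, with
$\hat g\ge0$ and $\eps$ small. This covers all stable Maxwellians, and all
stable $q$-Gaussians with $1<q<5/3$, which are mixtures of Maxwellians.
\item[(b)] $f_0=\rho(\theta)\gamma(p/P)/P$ with $P$ large. Here $\gamma$ is
any profile, and $\rho$ is any smooth density, however far from uniform,
whose harmonics $\rho_n=\int e^{in\theta}\rho\,d\theta$ satisfy
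$\Im(\bar\rho_1^{\,2}\rho_2)\ne0$.
\end{itemize}

(iii) {\it In a macroscopic subsystem the discrepancy is of order one.} Let
$g(0)>0$ and $f_0=g(p)(1+\eps\cos\theta)/2\pi$, with $\eps$ small. There is a
box $W$ of positive probability, independent of $N$, with the following
property. For a rotator starting in $W$, the time-averaged probability of
$p>0$ tends to $1/2$ in the ordering (\ref{first}) and to $1$ in the ordering
(\ref{second}).

(iv) {\it The plateau is long, and it ends.} Assume $\int_0^\infty|k|<1$.
Take $f_0$ and an odd $\phi$ as in (i) or (ii,a), with $\eps$ small, and let
$B\ne0$ be the limit (\ref{second}). Put
$\Phi(t)=N^{-1}\sum_i\phi(p_i(t))$. For a large fixed $t_0$, let $t_*$ be the
first time $t\ge t_0$ with $|\Phi(t)-B|\ge|B|/2$. With probability tending to
one,
\begin{equation}\label{life}
c\,(\sigma_N^2\ln N)^{-1/8}\le t_*\le e^{CN}.
\end{equation}
For $\tau<d$ the lower bound is $N^{\min\{1/8,\,(1-\tau/d)/4\}}$ up to
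logarithms. For $\tau=d$ it is of order $(\ln N)^{1/8}$.

\medskip
Constants $c,C$ may depend on $d,\tau,g,u,\phi$, but not on $N$ or $t$. We
begin the proof with the finite system. Let $S_t$ be its flow and $R$ the
reversal of all momenta.

\medskip
{\it Lemma 1.} For bounded measurable $\Psi$, the limit
$\Psi^\infty(z)=\lim_{t\to\infty}t^{-1}\int_0^t\Psi(S_sz)\,ds$ exists for
almost every $z$, and $\Psi^\infty(Rz)=(\Psi\circ R)^\infty(z)$ almost
everywhere.

{\it Proof.} Each set $\{H\le E\}$ is invariant and has finite Liouville
measure. By Birkhoff's theorem, the forward and backward time averages both
equal the conditional expectation given the invariant sets. Hence they agree
almost everywhere. Now use $S_sR=RS_{-s}$. $\square$

\medskip
By dominated convergence, $\lim_{t\to\infty}A(\phi;N;t)$ therefore exists for
every $N$. It vanishes if $f_0$ is reversible and $\phi$ is odd, which proves
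(\ref{first}). If $\phi$ is even, it has the same value for $f_0$ and
$f_0^R$.

For the other ordering, let $f(t)$ be the global solution \cite{BH} of
\begin{equation}\label{vlasov}
\partial_tf+p\,\partial_\theta f+F\,\partial_pf=0,\qquad
F(t,\theta)=\Im[M(t)e^{-i\theta}],\qquad M=\iint e^{i\theta}f\,d\theta\,dp .
\end{equation}
Let $(\theta_i^0(t),p_i^0(t))$ be the characteristic starting at the initial
point of rotator $i$. These are independent, with law $f(t)$. Angles are
lifted to $\mathbb R$. The next estimate is the standard coupling argument.

\medskip
{\it Lemma 2.} $\E(|\theta_i-\theta_i^0|+|p_i-p_i^0|)\le\sigma_Ne^{2t}$ for
$t\ge0$.

{\it Proof.} The variables $\zeta_j=e^{i\theta_j^0}-M$ are independent and
centered, so $\E|\sum_jJ_{ij}\zeta_j|\le\sigma_N$. Moreover
\[
|\dot p_i-\dot p_i^0|\le\Big|\sum_jJ_{ij}\zeta_j\Big|+|\theta_i-\theta_i^0|
+\sum_jJ_{ij}|\theta_j-\theta_j^0| .
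\]
Take expectations, maximize over $i$, and apply Gronwall's inequality.
$\square$

\medskip
So we must find the long-time limit of (\ref{vlasov}). Write
$u_n(p)=\int e^{in\theta}u\,d\theta$, and let $m$ be the linearized
magnetization,
\begin{equation}\label{linear}
m(t)=\hat u_1(t)+\int_0^tk(t-s)m(s)\,ds\quad(t\in\mathbb R),\qquad
m(t)\equiv\int\mu(p)e^{ipt}dp .
\end{equation}
We use the weighted Paley--Wiener theorem \cite{GLS}: if
$\jb{t}^7k\in L^1$ and (\ref{penrose}) holds, there is a kernel $r$ with
$\jb{t}^7r\in L^1(0,\infty)$ such that $y=a+k*y$ on the half-line is solved
by $y=a+r*a$. As $k$ is odd, the same applies to negative times. Thus
$|m|\le C\jb{t}^{-7}$, and $u\mapsto\mu$ is bounded into $L^2$.

In Lemmas 3 and 4, $u$ is any real function with $\|u\|_9<\infty$, and $g=0$
is allowed. Lemma 3 is a version of the theorem of Faou and Rousset
\cite{FR}, proved by their method. We include it because we need the error
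term.

\medskip
{\it Lemma 3.} Let $h(t,x,v)=f(t,x+tv,v)$. For small $\eps$ and all real $t$,
\begin{equation}\label{damping}
|M(t)-\eps m(t)|\le C\eps^2\jb{t}^{-7},\qquad\|h(t)-g/2\pi\|_4\le C\eps .
\end{equation}
As $t\to\pm\infty$, $f(t)$ converges weakly to homogeneous states
$g_\pm(p)/2\pi$, and its momentum marginal converges to $g_\pm$ in $L^1$.

{\it Proof.} We have $\partial_th+b\cdot\nabla h=0$, where
$b=(-t,1)F(t,x+tv)$ is divergence free. Its derivatives of order $j$ are
bounded by $C|M|\jb{t}^{j+1}$. With
$\hat h_n(t,\xi)=\iint e^{inx+i\xi v}h\,dx\,dv$ we have $M(t)=\hat h_1(t,t)$
and
\begin{equation}\label{fourier}
\partial_t\hat h_n(t,\xi)=\frac{\xi-nt}{2}
\big[M(t)\hat h_{n-1}(t,\xi-t)-\overline{M(t)}\hat h_{n+1}(t,\xi+t)\big].
\end{equation}
Taking $n=1$ and integrating between any two times $t'$ and $t$ gives
\begin{equation}\label{volterra}
M(t)=\hat h_1(t',t)+\frac12\int_{t'}^{t}(t-s)
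\big[M(s)\hat h_0(s,t-s)-\overline{M(s)}\hat h_2(s,t+s)\big]ds .
\end{equation}

By time reversal it suffices to treat $t\ge0$. Let
$Y(t)=\sup_{0\le s\le t}\jb{s}^7|M(s)|$, suppose $Y\le1$, and put $w=h-f_0$.
Differentiating $\partial_tw+b\cdot\nabla w=-b\cdot\nabla f_0$ gives, for
$n\le8$,
\[
\frac{d}{dt}\|w\|_n\le CY\jb{t}^{-7}
\Big(\jb{t}^{n+1}+\sum_{j=1}^n\jb{t}^{j+1}\|w\|_{n+1-j}\Big).
\]
Induction on $n$ yields $\|w\|_n\le CY\jb{t}^{\max(n-4,0)}$. Indeed, the term
$j=1$ has an integrable coefficient, and the other terms are at most
$CY\jb{t}^{n-6}$. The Fourier transform of $h(s)-g/2\pi$ is therefore bounded
by
\[
C(\eps+Y)\min\{\jb{s}^4\jb{\xi}^{-8},\ \jb{\xi}^{-4}\}.
\]
Insert this in (\ref{volterra}) with $t'=0$, using the first bound for
$s\le t/2$ and the second for $s>t/2$. We obtain
\[
M=\eps\hat u_1+k*M+O\big(Y(\eps+Y)\jb{t}^{-7}\big).
\]
The resolvent gives $|M-\eps m|\le CY(\eps+Y)\jb{t}^{-7}$, hence
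$Y\le C\eps+CY(\eps+Y)$. By continuity $Y\le C\eps$ for all times, and
(\ref{damping}) follows. Finally $\|\partial_th\|_0\le C\eps\jb{t}^{-6}$, so
$h$ converges in $L^1$. The Riemann--Lebesgue lemma gives the weak limit of
$f$. $\square$

\medskip
By Lemmas 2 and 3, the left side of (\ref{second}) exists and equals
$\int\phi g_+$. We now compare $g_+$ with $g_-$.

\medskip
{\it Lemma 4.} For every observable,
$\int\phi\,(g_+-g_-)\,dp=\eps^3\mathcal C_\phi(u)+O(\eps^4)$, where
\begin{equation}\label{cubic}
\mathcal C_\phi(u)=\frac\pi2\iint
\frac{\phi'(p+y)-2\phi'(p)+\phi'(p-y)}{y^2}\,\Im Z\,dy\,dp,\qquad
Z=\overline{\mu(p+y)\mu(p-y)}\,u_2(p).
\end{equation}

{\it Proof.} The quotient is bounded by $\sup|\phi'''|$, and
$\|Z\|_{L^1}\le\|\mu\|_{L^2}^2\|u_2\|_{L^1}$, so the integral converges.
Equation (\ref{fourier}) with $n=0$ gives
\begin{equation}\label{jump}
\hat g_+(\xi)-\hat g_-(\xi)=\frac\xi2\big[\overline{I(-\xi)}-I(\xi)\big],
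\qquad I(\xi)=\int_{\mathbb R}\overline{M(t)}\,\hat h_1(t,t+\xi)\,dt .
\end{equation}
Since $|\hat h_n|\le C\eps$ for $n\ne0$, Eq.~(\ref{fourier}) also gives
\[
|\hat h_n(t,\omega)-\hat h_n(0,\omega)|\le C\eps^2\jb{\omega}
\qquad(n=0,2).
\]
Express $\hat h_1(t,t+\xi)$ through (\ref{volterra}), applied between the
times $t$ and $t+\xi$, and replace $\hat h_0$ and $\hat h_2$ by their initial
values. Put $\Gamma(s)=\int\overline{M(t)}M(t+s)\,dt$. Because
$\int\jb{t}|M|\le C\eps$, we get
\begin{align*}
I(\xi)={}&\Gamma(\xi)-\frac12\int_0^\xi(\xi-s)\hat h_0(0,\xi-s)\Gamma(s)\,ds\\
&+\frac\eps2\int_0^\xi(\xi-s)\int_{\mathbb R}\overline{M(t)M(t+s)}\,
\hat u_2(2t+s+\xi)\,dt\,ds+O(\eps^4\jb{\xi}^2).
\end{align*}
Both $\Gamma$ and $\hat h_0(0,\cdot)$ turn into their complex conjugates when
the argument changes sign. So does the whole first line, which therefore
cancels exactly in (\ref{jump}).

In the second line we may replace $M$ by $\eps m$, within the same error.
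Plancherel's theorem gives
\begin{equation}\label{planch}
\int_{\mathbb R}\overline{m(t)m(t+s)}\,\hat u_2(2t+s+\xi)\,dt
=2\pi\iint Z\,e^{ip\xi}e^{-iys}\,dy\,dp .
\end{equation}
Now $Z$ is even in $y$, and
$\int_0^\xi(\xi-s)\cos ys\,ds=(1-\cos y\xi)/y^2$. Hence
\[
\hat g_+(\xi)-\hat g_-(\xi)=-i\pi\xi\eps^3\iint e^{ip\xi}\,
\frac{1-\cos y\xi}{y^2}\,\Im Z\,dy\,dp+O(\eps^4\jb{\xi}^3).
\]
This is the claim for $\phi=e^{i\xi p}$. Integrate it against $\nu$.
$\square$

\medskip
Formula (\ref{cubic}) describes a resonance among three rotators with momenta
$p-y$, $p$ and $p+y$. The same resonance appears in the formal $1/N^2$
kinetic theory \cite{fouvry}. We can now prove the Theorem.

\medskip
{\it Proof of} (i). If $f_0$ is reversible then $g_-(p)=g_+(-p)$, so for odd
$\phi$ Lemma 4 gives the expansion (\ref{second}). For even $\phi$, the
$N$-first limits for $f_0$ and $f_0^R$ are $\int\phi g_+$ and $\int\phi g_-$.
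Their infinite-time averages coincide at every $N$, so they cannot both
commute if $\int\phi g_+\ne\int\phi g_-$. In either case we need
$\mathcal C_\phi(u)\ne0$. A continuous cubic form that is not identically
zero is nonzero on an open dense set, so one example suffices.

Choose $p_0\ne0$ with $g(p_0)>0$ and $\phi'''(p_0)\ne0$. The function
$D(p)=1-\int_0^\infty k(t)e^{-ipt}dt$ is continuous and nonzero. Choose a
closed interval $\mathcal I$ around $p_0$, of length less than $|p_0|/2$, on
which $g>0$, $\phi'''\ne0$ and $|\arg(D/D(p_0))|<\pi/4$. Let $\chi\ge0$ be a
nonzero smooth function supported in $\mathcal I$. Define $u\in X$ by
\[
u_1=D(p_0)\chi(p)e^{-ip\ell},\qquad u_2=i\chi(p)e^{-2ip\ell},\qquad
u_{-n}=\bar u_n,
\]
with all other harmonics zero.

As $\ell\to+\infty$, the restriction of $\hat u_1$ to $t<0$ tends to zero in
$L^2$, and hence so does that of $m$. On $t>0$ the resolvent acts as the
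Fourier multiplier $1/D$. Thus
$e^{ip\ell}\mu\to\mu_\infty\equiv D(p_0)\chi/D$ in $L^2$, and
\[
\Im Z\to\chi(p)\,\Re[\mu_\infty(p+y)\mu_\infty(p-y)]\quad\text{in }L^1 .
\]
The limit is nonnegative, nonzero, and supported where
$p\pm y\in\mathcal I$. There the quotient in (\ref{cubic}) has the strict
sign of $\phi'''(p_0)$. So $\mathcal C_\phi(u)$ has a nonzero limit, which
settles the even case.

For odd $\phi$ take $u+u^R\in X_R$. This replaces $\mu(p)$ by
$\mu(p)+\mu(-p)$, and likewise for $u_2$. If $p-y$, $p$ and $p+y$ all lie in
$\mathcal I\cup(-\mathcal I)$, they lie in the same interval, so the cross
terms vanish in the limit. The two intervals contribute equally because
$\phi'$ is even. $\square$

\medskip
{\it Proof of} (ii). For $\phi=\sin\xi p$, dominated convergence and
(\ref{planch}) give
\begin{equation}\label{skew}
\lim_{\xi\to0}\xi^{-3}\mathcal C_\phi(u)=-\frac\pi2\iint\Im Z\,dy\,dp
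=-\frac14\int_{\mathbb R}\Im\big[\overline{m(t)}^{\,2}\hat u_2(2t)\big]dt .
\end{equation}
In case (a), $u_1=g/2$ and $u_2=ig/2$. Thus $m$ is real with $m(0)=1/2$, and
(\ref{skew}) equals $-\frac18\int m(t)^2\hat g(2t)\,dt<0$.

In case (b), $P^{-1}f(t/P,\theta,Pp)$ solves (\ref{vlasov}) with initial
value $P^{-2}\rho\gamma$. Apply Lemmas 3 and 4 to it with $g=0$,
$\eps=P^{-2}$ and $u=\rho\gamma$. Then $\mu=\rho_1\gamma$ and
\[
\Im Z=\Im(\bar\rho_1^{\,2}\rho_2)\,\gamma(p+y)\gamma(p-y)\gamma(p),
\]
whose integral is nonzero. In both cases fix a small $\xi$ and then take
$\eps$ small. In case (b) the observable is $\sin(\xi p/P)$ in the original
variables. $\square$

\medskip
{\it Proof of} (iii). Condition (\ref{penrose}) along the positive real axis
gives $D(0)>0$. Integrating (\ref{linear}) gives
$\int_0^\infty m=\pi g(0)/[2D(0)]>0$. The characteristic from $(-\pi/2,0)$
satisfies $\theta^0(t)=-\pi/2+O(\eps t)$, so its final momentum is
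$\eps\int_0^\infty m+O(\eps^2)>0$.

Since $\int|M|<\infty$, $p^0(t)$ converges uniformly in the initial point. It
is therefore bounded below by a positive constant, for large $t$, on a small
box $W=\{|\theta+\pi/2|<\beta,\ |p|<\beta\}$. Lemma 2 gives the value $1$.
As $W$ and $f_0$ are invariant under $p\to-p$, Lemma 1 with
$\Psi=\operatorname{sgn}p_i$ gives the value $1/2$. $\square$

\medskip
{\it Proof of} (iv). Put $\eta=\sigma_N\sqrt{\ln N}$, which tends to zero for
all $\tau\le d$, and $T=c\eta^{-1/4}$. Let
$a_i=\sum_jJ_{ij}e^{i\theta_j}-M$ be the error in the local field. Let
$\|a\|$ be its maximum over $i$ and over $[0,T']$, where $T'\le T$. We shall
show that $\|a\|\le C\eta$.

The deviation $\delta_j=\theta_j-\theta_j^0$ has zero initial data and obeys
$|\ddot\delta_j|\le|M||\delta_j|+\|a\|$. By Gronwall's inequality,
$|\delta_j|\le C\jb{t}^2\|a\|$. Consequently
\[
\ddot\delta_j+\Re(Me^{-i\theta_j^0})\,\delta_j
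=\Im(a_je^{-i\theta_j^0})+O(T^2\|a\|^2).
\]
The Green function of the left side is the Poisson bracket
$G_j(t,s)=\{\theta_j^0(s),\theta_j^0(t)\}$.

To estimate it, drop the index $j$ and write $\theta^0(t)=x_t+tv_t$,
$p^0(t)=v_t$. Since $\int\|b\|_{C^4}dt\le C\eps$, the map from the initial
point to $(x_t,v_t)$ is within $C\eps$ of the identity in $C^4$. It follows
that $\|v_t-v_s\|_{C^4}\le C\eps\jb{s}^{-2}$ for $t\ge s\ge0$. If $V$ is the
mean of $v$ over $[s,t]$, then $\theta^0(t)-\theta^0(s)=(t-s)V$, and
\[
G(t,s)=(t-s)\big[1+\{\theta^0(s),V-v_s\}\big]=(t-s)\,[1+O_{C^3}(\eps)].
\]
Expanding $e^{i\theta_j}$ to first order in $\delta_j$, we obtain
\begin{align}
a_i&=\sum_jJ_{ij}(\zeta_j+K_ja_j)+O(T^4\|a\|^2),\label{closed}\\
(K_ja)(t)&=\frac12\int_0^tG_j(t,s)e^{i\theta_j^0(t)}
\big[e^{-i\theta_j^0(s)}a(s)-e^{i\theta_j^0(s)}\overline{a(s)}\big]ds .
\nonumber
\end{align}

Next we show that $K=\E K_j$ is a contraction. Its two kernels have phases
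$(t-s)V$ and $(t+s)V'+x_t+x_s$, where $V'=(tv_t+sv_s)/(t+s)$. Both $V$ and
$V'$ equal the initial momentum $p$ up to $O_{C^4}(\eps)$, so at fixed
$\theta$ we may use them as integration variables. After extracting the
factor $(t-s)/2$, the amplitudes multiplying $e^{i(t-s)V}$ and $e^{i(t+s)V'}$
are $g(V)/2\pi$ and $e^{2i\theta}g(V')/2\pi$, up to $O(\eps)$ in
$\|\cdot\|_3$. The latter integrates to zero in $\theta$. Three integrations
by parts in the remainders show that the kernels are
\[
k(t-s)+O(\eps\jb{t-s}^{-2})\qquad\text{and}\qquad O(\eps\jb{t-s}^{-2}).
\]
Thus $K$ has norm $\lambda\le\int_0^\infty|k|+C\eps<1$ on $L^\infty$.

Let $\Delta_j(t,s)$ be the kernel of $K_j-K$, regarded as a real-linear map
of $\mathbb C$. These kernels are independent, centered and bounded by $CT$.
With probability tending to one, for all $i$ and $0\le s\le t\le T$,
\begin{equation}\label{random}
\Big|\sum_jJ_{ij}\zeta_j\Big|\le C\eta,\qquad
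\sum_l\Big|\sum_jJ_{ij}J_{jl}\Delta_j\Big|\le CT\eta,\qquad
\Big|\sum_{j,l}J_{ij}J_{jl}\Delta_j\zeta_l(s)\Big|\le CT\eta^2 .
\end{equation}
At fixed $i,s,t$ each bound fails with probability at most $N^{-20}$ if $C$
is large, for the following reasons.
\begin{itemize}
\item The first is Hoeffding's inequality.
\item For the second, apply Hoeffding's inequality for each $l$. Since
$\max(r_{ij},r_{jl})\ge r_{il}/2$, we have
$(\sum_jJ_{ij}^2J_{jl}^2)^{1/2}\le C\sigma_NJ_{il}$ for $l\ne i$. For $l=i$
this quantity is at most $\sigma_N^2$. Its sum over $l$ is thus at most
$C\sigma_N$.
\item The third sum, say $U$, involves only pairs $j\ne l$. The decoupling
inequality \cite{decoupling} gives $\Pr(|U|>x)\le C\Pr(C|U'|>x)$, where $U'$
has the $\zeta_l$ replaced by an independent copy. Apply Hoeffding's
inequality to $U'$, first in $l$ and then conditionally in $j$.
\end{itemize}
A union bound extends (\ref{random}) to all $i$ and to a time grid of mesh
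$N^{-5}$. With probability tending to one $\max_j|p_j(0)|\le N$. The three
quantities are then $CN^2$-Lipschitz in $(s,t)$, so the grid suffices.

Now $a_j=\sum_lJ_{jl}(\zeta_l+y_l)$, where
$y_l=e^{i\theta_l}-e^{i\theta_l^0}$ satisfies $|y_l|\le CT^2\|a\|$.
Substitute this into the part $(K_j-K)a_j$ of (\ref{closed}) and use
(\ref{random}):
\[
(1-\lambda)\|a\|\le C\big(\eta+T^2\eta^2+T^4\eta\|a\|+T^4\|a\|^2\big).
\]
Here $T^4\eta=c^4$, and $\|a\|\le C\eta$ at $T'=0$. For small $c$, continuity
in $T'$ gives $\|a\|\le C\eta$ up to time $T$. Hence
$|p_j-p_j^0|\le CT\eta\to0$ on $[0,T]$, uniformly in $j$.

Choose $t_0$ with $\sup|\phi'|\int_{t_0}^\infty|M|\le|B|/4$. On $[t_0,T]$,
$\Phi(t)$ is within $|B|/4+o(1)$ of $N^{-1}\sum_j\phi(p_j^0(\infty))$, which
tends to $B$ in probability. This proves the lower bound in (\ref{life}).

The upper bound is a recurrence argument. Let $\mathcal U$ be the set of
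initial points with
\[
H\le C_1N,\qquad|\Phi(-t_0)+B|<|B|/2,\qquad t_*>t_1 .
\]
The first two conditions hold with probability tending to one, by the law of
large numbers (for large $C_1$) and by reversibility. If $z\in\mathcal U$ and
$2t_0\le s\le t_1$, then $S_sz$ violates the second condition. So the sets
$S_{2nt_0}\mathcal U$ with $0\le n\le t_1/2t_0$ are disjoint. They have equal
volume and lie in $\{H\le C_1N\}$, whose volume is at most $C_2^N$. Therefore
$\Pr(\mathcal U)\le2t_0(C_2\sup f_0)^N/t_1$, which tends to zero for
$t_1=e^{CN}$ with $C$ large. $\square$

\medskip
Two consequences bear on the original controversy. First, the conjecture of
\cite{tsallis} was phrased in terms of energy distributions. Add the constant
$\pi/2\xi$ to all initial momenta in (ii). This is a symmetry of the
dynamics, and $\cos\xi p$ in the new momenta equals $-\sin\xi p$ in the old
ones. Since $\cos\xi p$ is a function of $p^2/2$, the limits also fail to
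commute for the distribution of one-particle kinetic energy.

Second, for our reversible data $g_+$ has mean zero, by conservation of
momentum, but it is not even. It thus has no center of symmetry. Since the
magnetization vanishes, $g_+$ is not a function of the one-particle energy in
any rotating frame. This excludes the Boltzmann weight, the $q$-exponential
for every $q$, and Lynden-Bell's distribution \cite{LB}. It has been argued
before that $q$-Gaussians are not special among stable states
\cite{yamaguchi}, and that conserved quantities do not determine the damped
state (a remark credited to Bouchet in \cite{MV}). Part (ii,a) shows that
rotators whose momenta start {\it exactly} $q$-Gaussian are driven out of
that family by their own dynamics. By (\ref{damping}), the state they reach
still satisfies (\ref{penrose}).

We have not shown that the ordering (\ref{first}) yields the Boltzmann--Gibbs
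distribution. The proof uses only its symmetry. The discrepancy for the whole
system is established perturbatively, and sharp waterbags and unstable data
are not covered. The bounds (\ref{life}) are not claimed to be sharp, and we
do not address commutation for $\tau>d$. For $0\le\tau/d\le1$, however, the
two orderings do give different answers, and $q$-statistics does not in
general describe the second one.

\end{document}
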